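\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,epigraph}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\RP{\mathbb{RP}^2}
\def\NN{\mathscr N}
\def\x{\mathbf x}
\def\conj{\operatorname{conj}}
\let\a=\alpha
\let\e=\varepsilon
\let\s=\sigma
\let\ge\geqslant
\let\le\leqslant

\title[Invariant sums of Welschinger numbers]{On wall-crossing invariant sums of Welschinger numbers for arbitrary Pin-structures and without a real conic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finashin and Kharlamov showed that certain bi-graded sums of Welschinger numbers of a real conic bundle depend only on the number of singular fibers. Their signs come from a special Pin$^-$-structure, and at most one constraint is real. We prove an invariance theorem for all Pin$^-$-structures and any number of real constraints. By grading halves of real curves, we then extend the count to the real rational surfaces that have no real conic bundle. On del Pezzo surfaces of this kind the grading is a signed number of solitary nodes. This answers a question of Finashin and Kharlamov.
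\end{abstract}

\maketitle

\setlength\epigraphwidth{.6\textwidth}
\epigraph{They know not how much more the half is than the whole.}{Hesiod, Works and Days}

\section{Introduction}

\subsection{Objects and goals}
Let $X\to\P^1$ be a real conic bundle with $s=8-K^2\ge2$ singular fibers. Finashin and Kharlamov \cite{FK2} add up, with signs, the Welschinger numbers of all real classes of anticanonical degree $m$ and of degree $n$ over the base. Their main theorem \cite[Theorem 1.3.1]{FK2} says that the resulting integers $\NN_{m,n}$ depend only on $s$.

That theorem has three restrictions. The signs come from a Pin$^-$-structure inherited from an ambient $\P^2$-bundle. At most one point constraint is real. Finally, the conic bundle has to be real. The last condition excludes the minimal del Pezzo surfaces with real loci $4S^2$ and $\RP\sqcup4S^2$, and all their blowups. Section 8.4 of \cite{FK2} raises the problem of extending the count to them. It also asks for a geometric meaning of the predicted splittings
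\begin{equation}\label{splittings}
8=2+4+2,\qquad 30=1+8+12+8+1
\end{equation}
of the Welschinger numbers of $-K$ and $-2K$ on the second surface.

Our goal is to remove the three restrictions and to explain \eqref{splittings}.

\subsection{Counting scheme}
Let $X$ be a real rational surface with $X_\R\ne\varnothing$, and put $H_2^-(X)=\ker(1+\conj_*)$. Take $\a\in H_2^-(X)$ of degree $m=-K\a\ge1$, a generic real almost complex structure $J$, and a generic $\conj$-invariant set $\x$ of $m-1$ points, $k$ of them real. Thus $k<m$ and $k\equiv m-1\bmod 2$; this is always assumed below. The (modified) Welschinger number is
\[
w_k(\a)=\sum_A(-1)^{c(A)}.
\]
Here $A$ runs over the real rational $J$-curves of class $\a$ through $\x$, and $c(A)$ is the number of self-crossings of the real branch $A_\R$.

The Viro homomorphism $\Upsilon$ identifies $H_2^-(X)/(1-\conj_*)H_2(X)$ isometrically with $H_1(X_\R;\Z/2)$ and sends $[A]$ to $[A_\R]$; see \cite[\S3.2]{FK2}. A Pin$^-$-structure $\theta$ on $X_\R$ amounts to a function $q\colon H_1(X_\R;\Z/2)\to\Z/4$ with $q(x+y)=q(x)+q(y)+2xy$. We write $\hat q=q\circ\Upsilon$. For a real conic bundle with fiber class $C$, and any $\theta$, put
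\begin{equation}\label{defN}
\NN_{m,n,k}(X,\theta)=\sum_{\substack{\a\in H_2^-(X)\\ -K\a=m,\ C\a=n}}i^{\hat q(\a)-m^2}w_k(\a).
\end{equation}
The sum is finite, because $w_k(\a)\ne0$ forces $\a^2\ge-1$ and $\langle K,C\rangle^\perp$ is negative definite.

A real singular fiber $E\cup E'$ is \emph{hyperbolic} if $E$ and $E'$ are real, and \emph{elliptic} otherwise. If $\hat q(C)=0$, then $\hat q(E)=\hat q(E')=\pm1$ for each hyperbolic fiber. We call the sum of these signs, one for each such fiber, the \emph{signature} $\s=\s(\theta)\in\Z$. It satisfies $|\s|\le s$ and $\s\equiv s\bmod2$.

For surfaces without a real conic bundle we count halves. The real branch cuts the normalization of $A$ into two discs, the \emph{halves} of $A$. Call $C\in H_2(X)$ a \emph{conic class} if it is the fiber class of a conic bundle on a complex deformation of $X$. Let $L$ be a component of $X_\R$. A \emph{conic datum over $L$} consists of a conic class $C$ and disjoint $\conj$-invariant Lagrangian spheres $B_1,\dots,B_r\subset X\smallsetminus L$ with $\conj_*[B_j]=[B_j]$. We require that surgery along these spheres (Section \ref{known}) turn $(X,C)$, up to deformation, into a real conic bundle $X'$ with disconnected real locus.

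If $A_\R\subset L$, the \emph{level} of a half $D$ of $A$ is
\begin{equation}\label{level}
n(D)=C\cdot A-\sum_j(C\cdot B_j)(B_j\cdot D).
\end{equation}
When $L$ is $S^2$ or $\RP$, the disc $D$ has a class in $H_2(X;\Q)$, defined modulo $[L]$ in the first case. Then \eqref{level} reads $n(D)=2\,C\cdot D$, and the spheres $B_j$ are not needed to define it. For a Pin$^-$-structure $\theta$ on $L$, put
\begin{equation}\label{defNL}
\NN^L_{m,n,k}(X,\theta)=\frac12\sum_{-K\a=m}\ \sum_{D}\ i^{q(A_\R)-m^2}(-1)^{c(A)}.
\end{equation}
The inner sum runs over the halves of level $n$ of the curves $A$ of class $\a$ through $\x$ with $A_\R\subset L$. The real points of $\x$ are taken in $L$, and $(J,\x)$ may be chosen separately for each $\a$. We denote by $\s_L$ the sum of the signs of those hyperbolic fibers of $X'$ that meet $L$.

\subsection{Main results}

\begin{theorem}\label{T1}
Let $X$ be a real conic bundle with $s\ge1$ singular fibers and $X_\R\ne\varnothing$, and let $\theta$ be any Pin$^-$-structure on $X_\R$.
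\begin{enumerate}
\item If $\hat q(C)=2$, the triple sequence $\NN_{m,n,k}(X,\theta)$ depends only on $s$ and the Brown invariant of $\theta$. If $\hat q(C)=0$, it depends only on $s$ and $\s$, up to the factor $(-1)^n$ when $|\s|=s$. It vanishes for odd $n$ if $|\s|<s$, and for odd $m$ if $\s=0$.
\item For $s\ge4$ there are integers $M_{m,n}$, depending only on $s$, such that
\[
\NN_{m,n,0}=\s M_{m,n},\qquad \NN_{m,n,1}=M_{m,n},\qquad \NN_{m,n,k}=0\quad(k\ge2)
\]
whenever $\hat q(C)=0$ and $|\s|\le s-4$.
\item The range in $(2)$ is optimal: in all other cases $\NN_{m,n,k}\ne0$ for some $m,n$ and some $k\ge2$.
\end{enumerate}
\end{theorem}

The structures used in \cite{FK2} have $\hat q(C)=0$. By the rule of alternation \cite[Corollary 8.5.2]{FK2}, their signature is $0$ for even $s$ and $1$ for odd $s$. So the theorem of Finashin and Kharlamov is the case $\s\in\{0,1\}$, $k\le1$ of part (1). In particular, $M_{m,n}=\NN_{m,n}$ unless $m$ is odd and $s$ is even. In that case $\NN_{m,n}=0$, while $M_{1,0}=2$ for $s\ge6$.

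A real rational surface with $K^2\le6$ and connected real locus deforms to a real conic bundle \cite[\S8.4]{FK2}. The next theorem covers all the others. In it, \emph{close to the wall} means that the spheres $B_j$ are almost contracted; see Section \ref{near}.

\begin{theorem}\label{T2}
Let $X$ be a real rational surface with disconnected real locus, let $s=8-K^2$, and let $L$ be a component of $X_\R$. After a real deformation, $X$ has a conic datum over $L$ with $r\le2$. For every conic datum over $L$ and every $\theta$, the count \eqref{defNL} made close to the wall gives
\[
\NN^L_{m,n,0}=\s_LM_{m,n},\qquad \NN^L_{m,n,1}=M_{m,n},\qquad \NN^L_{m,n,k}=0\quad(k\ge2).
\]
\end{theorem}

The signs of the hyperbolic fibers can be prescribed arbitrarily, so one can arrange $\sum_L\s_L\in\{0,1\}$. Then $\NN_{m,n}$ equals $\sum_L\NN^L_{m,n,0}$ for odd $m$ and $\NN^L_{m,n,1}$ for even $m$. Hence the numbers $\NN_{m,n}$ count curves on \emph{every} real rational surface with $K^2\le6$ and $X_\R\ne\varnothing$.

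Closeness to the wall cannot be dropped in general (Section \ref{example}). It can be dropped in the following two cases.

\begin{theorem}\label{T3}
The following hold for every generic $(J,\x)$.
\begin{enumerate}
\item Let $X$ be a real rational surface with $K^2\le4$, let $L\subset X_\R$ be a sphere, and let $C$ be any conic class with $C\cdot L=0$. Then, with $n(D)=2\,C\cdot D$, we have $\NN^L_{m,n,1}=M_{m,n}$.
\item Let $X$ be a real del Pezzo surface with a symplectic form of class $c_1(X)$ and a conic datum over $L\cong\RP$. Then $\NN^L_{m,n,0}=\s_LM_{m,n}$.
\end{enumerate}
\end{theorem}

These cases cover the three del Pezzo surfaces excluded in \cite{FK2}.

\begin{cor}\label{C}
Let $X$ be a real del Pezzo surface of degree $d=2$ with $X_\R=4S^2$, or of degree $d=1$ with $X_\R=\RP\sqcup3S^2$ or $\RP\sqcup4S^2$. Let $\Sigma$ be the union of any $2/d$ of the spheres, oriented arbitrarily. Consider the real rational curves $A$ of degree $m$ through a generic $\x$ with $k\le1$, where the real point, if any, lies on a sphere not in $\Sigma$. Put $\kappa(A)=|D\cdot\Sigma|$, where $D$ is a half of $A$. Then
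\[
\sum_{\kappa(A)=0}(-1)^{c(A)}=\NN_{m,\,2m/d},\qquad
\sum_{\kappa(A)=j}(-1)^{c(A)}=2\,\NN_{m,\,2m/d\pm2j}\quad(j>0).
\]
\end{cor}

The number $D\cdot\Sigma$ is a signed count of the solitary nodes of $A$ on $\Sigma$. Thus \eqref{splittings} records the distribution of this signed count.

\subsection{The relation to previously defined invariants}
Theorem \ref{T1} rests on Brugall\'e's results \cite{B1,B2} and on the push-forward argument of \cite{FK1,FK2}. For del Pezzo surfaces of degree at most $3$ with a special Pin$^-$-structure, singly graded sums with arbitrary $k$ were treated in \cite{FK1}, including their vanishing for $k\ge2$.

Itenberg, Kharlamov and Shustin \cite{IKS1} twisted Welschinger's signs by the parity of the intersection of a half with a fixed cycle. Our level is an integer version of this parity, close in spirit to Mikhalkin's quantum index \cite{Mi}. Welschinger \cite[Theorem 2.1]{W2} proved invariance of disc counts in a fixed relative class for orientable Lagrangians, spheres included. For $\RP$ he obtained invariance modulo $2$ \cite[Theorem 2.6]{W2}. Proposition \ref{plane} gives it over $\Z$ for real del Pezzo surfaces and $k=0$. Proposition \ref{sphere} is a class-by-class form of \cite[Theorem 1.3.2]{FK2}, with a different proof.

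\subsection{Plan of the paper}
Section \ref{S2} collects the facts on wall-crossing that we need. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} contains the proofs of Theorem \ref{T3} and Corollary \ref{C}. Section \ref{S6} gives a counterexample and states what remains open.

\subsection{Conventions}
Surfaces carry real symplectic forms deformation equivalent to K\"ahler ones. An almost complex structure is real if it is tame and makes $\conj$ antiholomorphic. On a general del Pezzo surface the complex structure itself is generic enough \cite{IKS2}. We write $GW(\gamma)$ for the genus $0$ Gromov--Witten invariant with point constraints.

\section{Wall-crossing}\label{S2}

\subsection{Known properties of Welschinger numbers}\label{known}
A \emph{surgery} along a $\conj$-invariant Lagrangian sphere passes from one real smoothing of a real node to the other \cite[\S2.2]{B1}. Let $e$ be the class of the sphere, and let $s_e(\a)=\a+(\a e)e$. We write $X\xrightarrow{e}Y$ if $X$ and $Y$ are related by a surgery, both have real points, and $\chi(Y_\R)=\chi(X_\R)+2$. Then $e\in H_2^-(X)$ and $H_2^-(Y)=H_2^-(X)\cap e^\perp$.

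The following facts are stated for $w_k(\a)$. This differs from the original Welschinger invariant by $(-1)^{g}$, where $g$ is the arithmetic genus of $\a$.

\begin{itemize}
\item[(W1)] The number $w_k(\a)$ does not depend on the distribution of the real constraints among the components of $X_\R$. Suppose that $X_\R$ is disconnected. Then $w_k=0$ for $k\ge2$, and $w_k(\a)=0$ if $\a$ has odd multiplicity at two real blown-up points \cite[Theorem 1.3, Corollary 1.5]{B2}.
\item[(W2)] If $X\xrightarrow{e}Y$, then $w_k^X(s_e\a)=w^X_k(\a)$, and $w^Y_k(\a)=\sum_{j\in\Z}w_k^X(\a+je)$ for $\a\in H_2^-(Y)$; see \cite[Remark 1.3]{B1} and \cite[Theorem 2.1]{B2}.
\item[(W3)] Let $X_\R$ be connected, and let $\tilde X$ be the blowup at a real point, with exceptional class $E$. Then $w_k^{\tilde X}(\a)=w^X_k(\a)$ and $w^{\tilde X}_k(\a-E)=w^X_{k+1}(\a)$ for $\a\in H_2^-(X)$ \cite[Theorem 1.1]{DH}.
\end{itemize}

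\subsection{Push-forward formula}

\begin{lemma}[cf. {\cite[\S4.2]{FK2}}]\label{push}
Let $X\xrightarrow{e}Y$ be real conic bundles with the same fiber class $C\perp e$. For every $\theta^Y$ there is a $\theta^X$ with the same Brown invariant, the same $\hat q(C)$, and the same numbers $\NN_{m,n,k}$. If $\hat q(C)=0$, the signatures also agree.
\end{lemma}

\begin{proof}
Put $\bar e=\Upsilon e$. A class in $H_2^-(X)$ having even intersection with $e$ is uniquely of the form $\a+je$ with $\a\in H_2^-(Y)$. So the map $H_2^-(Y)\to\bar e^\perp/\langle\bar e\rangle$ is onto. It preserves intersections modulo $2$ and its target is nondegenerate. Hence it identifies $H_1(Y_\R;\Z/2)$ with $\bar e^\perp/\langle\bar e\rangle$. Pull $q^Y$ back to $\bar e^\perp$ and extend it to a quadratic function $q^X$ on $H_1(X_\R;\Z/2)$. Then $\hat q^X(e)=0$, and $\hat q^X=\hat q^Y$ on $H_2^-(Y)$. Reduction by a $q$-null vector does not change the Brown invariant.

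If $\a e$ is odd, then $\hat q^X(s_e\a)=\hat q^X(\a)+2$. By (W2), the terms of $\a$ and $s_e\a$ in \eqref{defN} cancel. For $\a\in H_2^-(Y)$ we have $\hat q^X(\a+je)=\hat q^Y(\a)$. By (W2) again, the terms of the classes $\a+je$ add up to the term of $\a$ on $Y$.

Finally, the curves with $(m,n)=(1,0)$ are the components of singular fibers. Hence $2\s=\NN_{1,0,0}$ when $\hat q(C)=0$.
\end{proof}

\subsection{Curves close to a wall}\label{near}
Let $B_1,\dots,B_r$ be disjoint invariant Lagrangian spheres in $X$ with $\conj_*[B_j]=[B_j]$. Cutting along the boundaries of their neighborhoods presents $X$, with its given form, as a real symplectic sum of a manifold $Z$ and quadrics $Q_j$. The sum is taken along $(-2)$-spheres $F_j\subset Z$, which are hyperplane sections of the $Q_j$. The class $[B_j]$ is the difference of the two rulings of $Q_j$, and conjugation exchanges the rulings. The surgered manifold $X'$ is the sum of the same real $Z$ with the same quadrics, now with real structures that preserve the rulings \cite[\S2]{B1}.

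Choose a generic real $(J,\x)$ on $Z\cup\bigcup Q_j$, with $\x\subset Z$ and all $F_j$ holomorphic. The pairs on $X$ and $X'$ obtained from it for sufficiently small gluing parameters are called \emph{close to the wall}. The threshold may depend on the homology class considered. We use the following description, which underlies the Abramovich--Bertram formula. It is proved in \cite[\S3]{BP}; see \cite[\S3]{B1} for several spheres.

\begin{proposition}\label{AB}
The irreducible rational curves $A_0\subset Z$ of degree $m$ through $\x$ are nodal, and they meet the $F_j$ transversally at smooth points. Attach to $A_0$, at each point of each $A_0\cap F_j$, one of the two lines of $Q_j$ through this point. Close to the wall, each such configuration deforms to a unique rational curve through $\x$, and all rational curves of degree $m$ through $\x$ arise in this way. Real curves correspond to real configurations.
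\end{proposition}

\section{Arbitrary Pin$^-$-structures on conic bundles}\label{S3}

\subsection{Models}
Let $X_s$ be the plane blown up at $s+1$ real points. We denote the line class by $H$ and the exceptional classes by $E_0,\dots,E_s$, and take $C=H-E_0$. The numbers $w_k$ of $X_s$ are invariant under permutations of $E_1,\dots,E_s$, as one sees by moving the points. They are also invariant under the reflections in $C-E_i-E_j$, $1\le i<j\le s$, which are real Cremona transformations.

Let $Y_{r,h}$, $r\ge1$, be the minimal conic bundle with real locus $rS^2$, blown up at $h$ real points of one sphere. It has $s=2r+h$. Some real fiber has no real points, so $\Upsilon C=0$. The exceptional curves $E_1,\dots,E_h$ give an orthonormal basis of $H_1(Y_{r,h\,\R};\Z/2)$, so their signs can be chosen freely.

\begin{lemma}\label{reduce}
Every real conic bundle $Y$ with $s\ge1$ and $Y_\R\ne\varnothing$ is obtained from $X_s$ by deformations and surgeries $\xrightarrow{e}$ between real conic bundles, with $e\perp C$.
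\end{lemma}

\begin{proof}
We use induction on the number of non-hyperbolic singular fibers. If there are none, $Y$ is deformation equivalent to $X_s$; see \cite{DK} or \cite[Corollary 2.2.4]{FK2}.

If $Y$ has imaginary singular fibers, it is the blowup of a real conic bundle at two conjugate points. It is then obtained from the blowup at two real points by a surgery along the difference of the exceptional classes \cite[Proposition 2.3]{B2}.

If $Y$ has elliptic fibers, then up to deformation it is a blowup of $x^2+y^2=P(t)z^2$ at points of smooth fibers \cite{DK}. Take two adjacent real roots of $P$ between which $P<0$, and let them collide and become imaginary. Read backwards, this is a surgery $\xrightarrow{e}$. Its sphere misses a fiber, so $e\perp C$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(1)}
By Lemmas \ref{push} and \ref{reduce}, it is enough to compare structures on $X_s$. Such a structure is determined by $\hat q(C)$ and the signs $\e_j=\hat q(E_j)=\pm1$, $0\le j\le s$.

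Let $\hat q(C)=2$. Then $\hat q(C-E_j)=-\e_j$ for $j\ge1$, so the symmetries of $X_s$ allow us to assume $\e_1=\dots=\e_{s-1}=1$. Since $\hat q(H)=\e_0$, the Brown invariant is $2\e_0+s-1+\e_s\bmod8$. It determines $\e_0$ and $\e_s$.

Let $\hat q(C)=0$. The signature determines $\e_1,\dots,\e_s$ up to order. Changing $\e_0$ adds $2\,C\a$ to $\hat q(\a)$, and so multiplies $\NN_{m,n,k}$ by $(-1)^n$. If $|\s|<s$, the pair $(s,\s)$ occurs on some $Y_{r,|\s|}$. There every real class has even $n$, since $\Upsilon C=0$. This gives the vanishing for odd $n$ and removes the ambiguity. On $Y_{r,0}$ we have $\Upsilon=0$, so $m\equiv\a^2$ is even as well. \qed

\subsection{Proof of Theorem \ref{T1}(2)}
All the signatures in question occur on $Y_{2,s-4}$, so by part (1) we may compute there. The real locus is disconnected, and (W1) gives the vanishing for $k\ge2$.

For $k=1$, put the real point on a sphere that has not been blown up. If $w_1(\a)\ne0$, then $\Upsilon\a=0$, and the coefficient of $w_1(\a)$ in \eqref{defN} is $1$. So the sum does not depend on $\theta$. We call it $M_{m,n}$.

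For $k=0$ the degree $m$ is odd, so an odd number of the integers $\a E_j$ are odd. If $w_0(\a)\ne0$, then by (W1) exactly one of them is odd. If it is the $j$-th, the coefficient of $w_0(\a)$ is $i^{\e_j-1}=\e_j$, where $\e_j=\hat q(E_j)$. Let $M_{m,n}$ be the sum of $w_0(\a)$ over the classes with given $(m,n)$ and $\a E_j$ odd; for $s=4$ put $M_{m,n}=0$. Permuting the blown-up points shows that this sum does not depend on $j$. Hence $\NN_{m,n,0}=\s M_{m,n}$. \qed

\subsection{Proof of Theorem \ref{T1}(3)}
First let $\hat q(C)=2$ or $|\s|=s$. We work on $X_s$ and take $n=1$. A contributing class meets both components of each singular fiber non-negatively. So it has the form
\[
\a=E_0+aC-\sum_{j\in I}E_j,\qquad I\subset\{1,\dots,s\},\qquad m=1+2a-|I|.
\]
The Cremona reflections reduce $\a$ to a class with $|I|\le1$. That class is represented by a linear system of smooth rational curves, so $w_k(\a)=1$. Also
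\[
\hat q(\a)=\e_0+a(\hat q(C)+2)+\sum_{j\in I}\e_j.
\]
Put $\zeta_j=i\e_j$ if $\hat q(C)=2$, and $\zeta_j=-\e_j$ if $\hat q(C)=0$. Then $\NN_{m,1,k}$ is a power of $i$ times
\[
\sum_{|I|\equiv m-1\ (2)}\ \prod_{j\in I}\zeta_j=\frac12\Bigl(\prod_j(1+\zeta_j)+(-1)^{m-1}\prod_j(1-\zeta_j)\Bigr).
\]
Under our assumptions at least one of the two products is nonzero. So $\NN_{m,1,k}\ne0$ for all $m$ of some parity and all $k$.

It remains to treat $\s=\e h$, where $h=s-2$ and $\e=\pm1$. On $Y_{1,h}$ with all signs equal to $\e$, consider the formal series
\[
\Phi_h(x)=\sum_{k\ge0}\frac{x^k}{k!}\sum_{-K\a=k+1,\ C\a=2}i^{\hat q(\a)}w_k(\a).
\]
Let $E\cup E'$ be a hyperbolic fiber of $Y_{1,h+1}$. A contributing class has $(\a E,\a E')$ equal to $(0,2)$, $(2,0)$ or $(1,1)$. Contract $E$ or $E'$, and use (W3) and part (1). The classes of each of the first two kinds contribute $\Phi_h$, and those of the third kind contribute $i\e\Phi_h'$. Therefore
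\[
\Phi_h=(2+i\e\partial_x)^h\Phi_0.
\]
The surface $Y_{1,0}$ is an ellipsoid blown up at two conjugate points. On it $\hat q=0$, so $\Phi_0$ has real coefficients. The plane sections give the term $x^3/3!$, so $\Phi_0''\ne0$.

Suppose $\Phi_h''=0$. Then $\Phi_0''$ is annihilated by $(2+i\partial_x)^h$ and, being real, by $(2-i\partial_x)^h$. These polynomials in $\partial_x$ are coprime, so $\Phi_0''=0$, a contradiction. \qed

\section{Surfaces without a real conic bundle}\label{S4}

\subsection{Nodal models}
Let $V_2$ and $V_1$ be the minimal real del Pezzo surfaces of degrees $2$ and $1$, with real loci $4S^2$ and $\RP\sqcup4S^2$. Each is unique up to deformation \cite{DK}, and $\conj_*$ is the identity on $K^\perp$.

\begin{lemma}\label{nodal}
Up to deformation, each $V_d$ is a real smoothing of two nodal del Pezzo surfaces:
\begin{itemize}
\item[(a)] one in which the four spheres are contracted to solitary nodes;
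\item[(b)] one in which four of the nodes join the four spheres in a cycle.
\end{itemize}
Let $B_j$, $1\le j\le2/d$, be vanishing spheres of distinct nodes in one of these models. After surgery along them, $C=-\frac2dK+\sum_j[B_j]$ is the fiber class of a real conic bundle.
\end{lemma}

\begin{proof}
For $d=2$ take the double planes
\[
y^2=(1-x_1^2-2x_2^2)(2x_1^2+x_2^2-1)-\lambda,\qquad 0<\lambda<\tfrac18.
\]
The limits $\lambda=\frac18$ and $\lambda=0$ give (a) and (b).

For $d=1$ use coordinates $(x,\cos\phi,\sin\phi)$ on the quadratic cone, and take the double covers
\begin{align*}
\text{(a)}\quad y^2&=(x+1)^2(x-2)\sin^2\phi+(x+2)^2(x-4)\cos^2\phi+\lambda,\\
\text{(b)}\quad y^2&=x\bigl((x-1)^2-4\cos^2\phi\bigr)-\lambda,
\end{align*}
with small $\lambda>0$. At $\lambda=0$ the first surface has four nodes, and they are its only real points with $x<2$. In the second, the spheres lie over the four regions between $x=0$ and $x=1-2|\cos\phi|$, which are joined in a cycle.

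The nodes of a del Pezzo surface can be smoothed independently. So the surgery yields a real del Pezzo surface, on which $C$ is real. We have $C^2=0$ and $KC=-2$, and on a del Pezzo surface every such class defines a conic bundle.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
By Comessatti's classification (see \cite{DK}), $X$ is deformation equivalent to a blowup, at general points, of a minimal conic bundle or of some $V_d$. In the first case we take $r=0$. In the second, at least two of the four nodes of the cycle in Lemma \ref{nodal}(b) do not touch $L$. We take the vanishing spheres of $2/d$ of them. The surgery leaves $L$ unchanged and merges some other components, so the real locus remains disconnected. This gives a conic datum over $L$.

Now fix any conic datum over $L$, and apply Proposition \ref{AB} to both $X$ and $X'$. Let $A_0\subset Z$ be a real curve with real branch in $L$. Since $L$ misses the $F_j$, the points of $A_0\cap F_j$ form conjugate pairs, with one point of each pair in each half. On either surface, a half with boundary in $L$ is therefore specified by the same data: a half $D_0$ of some $A_0$, and a line through each point of each $D_0\cap F_j$. The remaining lines are determined by conjugation.

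This gives a bijection between the halves $D\subset A$ on $X$ and the halves $D'\subset A'$ on $X'$. Both real branches are small perturbations of that of $A_0$, so the signs in \eqref{defNL} agree. The difference $[A']-[A]$ is a combination of the $[B_j]$. Conjugation exchanges the rulings on $X$ and preserves them on $X'$, so $B_j\cdot A=0$ and $B_j\cdot A'=2B_j\cdot D$. Thus
\[
[A']=[A]-\sum_j(B_j\cdot D)[B_j],\qquad\text{and}\qquad C\cdot A'=n(D).
\]
Extend $\theta$ to $X'_\R$ in any way. We have shown that \eqref{defNL} is a finite sum, and that it equals the part of $\NN_{m,n,k}(X',\theta)$ given by the curves with real branch in $L$.

Since $X'_\R$ is disconnected, we have $\hat q(C)=0$, and there are at least four elliptic fibers. So Theorem \ref{T1}(2) applies to every structure on $X'_\R$. For $k\ge1$ all the curves have their real branch in $L$, and the claim follows. For $k=0$, replace $q$ by $-q$ on $L$ only, and call the result $\theta'$. As $m$ is odd, this changes the sign of exactly the curves with real branch in $L$. Therefore
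\[
2\NN^L_{m,n,0}=\NN_{m,n,0}(X',\theta)-\NN_{m,n,0}(X',\theta')=2\s_LM_{m,n}.
\]
This completes the proof. \qed

\section{Invariance away from the wall}\label{S5}

We use Welschinger's description of a generic path $(J_t,\x_t)$; see \cite[\S2]{W1}, in particular Lemma 2.13 and Propositions 2.14 and 2.16.
\begin{itemize}
\item[(P1)] Immersed curves are regular solutions, and $(-1)^c$ is constant along families of them.
\item[(P2)] At a curve with a real cusp the moduli space has a fold. The two nearby curves have opposite signs.
\item[(P3)] Suppose the limit is a reduced nodal curve $A_1\cup A_2$ with real components. On each side of the wall, the nearby real curves consist of exactly one curve $A_p$ for each $p\in A_{1\R}\cap A_{2\R}$. It is obtained by smoothing $p$.
\end{itemize}

\subsection{The case of a sphere}

\begin{proposition}\label{sphere}
Let $S\subset X_\R$ be a sphere, let $\beta\in H_2(X,S)=H_2(X)/\Z[S]$, and let $\mu=-K\beta\ge1$. For generic real $J$ and generic points $x\in S$, $p_1,\dots,p_{\mu-1}\in X$, we have
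\[
\sum_D(-1)^{c(A)}=\frac12\sum_{\gamma\in\beta}(\gamma\cdot S)^2\,GW(\gamma).
\]
The sum on the left is over the halves $D\subset A$ of class $\beta$ that contain all these points.
\end{proposition}

\begin{proof}
Fix $J$ and the $p_j$, and orient $S$. The halves of class $\beta$ through the $p_j$ form a $1$-manifold $\mathcal M$. Their boundary points form a circle bundle $\mathcal M_1$ with an evaluation map $\mathrm{ev}\colon\mathcal M_1\to S$. By (P1) and (P2), $\mathcal M_1$ has an orientation for which the local degree of $\mathrm{ev}$ is $(-1)^c$. The boundary circles are oriented, so $\mathcal M$ is oriented too. The left-hand side is the degree of $\mathrm{ev}$ over $x$.

\emph{The ends of $\mathcal M$.} A limit of the curves $A$ is a real stable map whose real locus is non-empty and is mapped to $S$. Let $m_j$ be the degrees of the distinct irreducible components of its image. By genericity, $m_j\ge1$ and $\sum(m_j-1)\ge2\mu-2$, while $\sum m_j\le2\mu$. So at an end there are two possibilities. Either there are two simple components, passing through $m_1-1$ and $m_2-1$ points, or $\mu=1$ and a curve of degree $1$ is covered twice.

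In both cases a real component of the image has odd degree, since the constraints come in conjugate pairs. Its real branch is one-sided, and so does not lie in $S$. Hence the domain consists of two conjugate spheres joined at a point. Thus an end determines a rational curve $G$ through the $p_j$ with $[G]\in\beta$, and a point $y$ of its normalization that is mapped to $S$.

For generic data these curves $G$ are immersed and transversal to $S$, and there are $GW(\gamma)$ of them in each class $\gamma$. The nodal map $G\cup_y\conj G$ is regular, so its smoothings through the constraints are described by one gluing parameter \cite{Si}. Exactly one real ray of parameters gives curves with a real branch. So each pair $(G,y)$ occurs at exactly one end.

\emph{The signs of the ends.} Near the end $(G,y)$, the boundary of $D$ is an embedded circle shrinking to the image of $y$. In particular $c=0$, and the sign of the end is determined by the rotation number of this circle. The part of $D$ near this point is an annulus whose interior misses $S$. Compare the linking numbers of its two ends with $S$. One is the local intersection index of $G$ and $S$ at $y$. The other is, up to a universal sign, the rotation number, since $J$ carries the tangent of the boundary to the inward normal. So the sign of the end is the local index, up to a universal sign.

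\emph{The degree.} Let $I$ be an oriented arc of $\mathcal M$ from $G_0$ to $G_1$, and let $d_I$ be the degree of $\mathrm{ev}$ over it. The discs of $I$ sweep out a $3$-chain, which shows that $[G_1]-[G_0]=\pm d_I[S]$, with a universal sign. For a closed component the same argument gives $d_I=0$. Intersect with $S$, use $S^2=-2$, and sum over $I$. The local indices of each $G$ add up to $G\cdot S$, so
\[
2\deg\mathrm{ev}=\pm\sum_G(G\cdot S)^2,
\]
again with a universal sign. On the ellipsoid, with $\beta$ the class of a ruling, $\deg\mathrm{ev}=1$. So the sign is $+$.
\end{proof}

\subsection{The case of a projective plane}
Consider a wall of type (P3) with $A_{1\R},A_{2\R}\subset L$. Assume that $A_1$ has even degree $m_1$ and passes through $m_1$ imaginary points of $\x$. Orient both real branches. Since $m_1$ is even, $A_{1\R}$ is two-sided, and we choose a coorientation of it.

For $p\in A_{1\R}\cap A_{2\R}$, put $\delta(p)=1$ if $A_{2\R}$ crosses $A_{1\R}$ at $p$ in the positive direction, and $\delta(p)=-1$ otherwise. Fix $t$ near the wall. Put $\tau(p)=1$ if the smoothing $A_p$ agrees with the orientations, and $\tau(p)=-1$ otherwise.

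\begin{lemma}\label{smoothing}
The product $\tau(p)\delta(p)$ does not depend on $p$.
\end{lemma}

\begin{proof}
Take $p\ne p'$. Near each of these points choose smooth equivariant coordinates $(z,w)$ in the unit bidisc, with $A_1=\{w=0\}$ and $A_2=\{z=0\}$ as oriented surfaces. Let real $z$ increase along $A_{1\R}$, and real $w$ along its coorientation.

Outside the two bidiscs, the parts of $A_p$ and $A_{p'}$ near $A_1$ are graphs of equivariant sections of the normal bundle of $A_1$. This bundle has degree $m_1-2$. Let $v$ be the first section minus the second. Let $\nu$ and $\nu'$ be its winding numbers, in the coordinate $w$, along the two circles $|z|=1$. Then $v$ has $m_1-2-\nu-\nu'$ zeros, counted with indices.

In the bidisc at $p$, the curve $A_{p'}$ has a branch $w=g(z)$, and $A_p$ is an annulus. The function $w-g(z)$ has winding numbers $\nu$ and $1$ on the two boundary circles of the annulus. So it has $\nu+1$ zeros there. Likewise, there are $\nu'+1$ zeros at $p'$. The total is $m_1$.

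All these zeros are intersections of distinct $J_t$-curves, so they have positive indices. The $m_1$ constraints on $A_1$ are among them, so there are no others. In particular, $v$ has no real zeros, and $w-g(z)$ does not vanish on the annulus.

The real part of the annulus at $p$ consists of two arcs. The arc that ends at $z=1$ has its other end at $w=-\tau(p)\delta(p)$. Since $w-g(z)$ keeps its sign along the arc, the sign of $v$ just after $p$ is $-\tau(p)\delta(p)$. At $p'$, the arc that ends at $z=-1$ has its other end at $w=\tau(p')\delta(p')$, and the two curves exchange roles. So the sign of $v$ just before $p'$ is $-\tau(p')\delta(p')$. As $v$ does not vanish in between, the two signs are equal.
\end{proof}

\begin{proposition}\label{plane}
Let the symplectic form of $X$ have class $c_1(X)$, let $L\cong\RP$ be a component of $X_\R$, and let $k=0$. For every $\beta\in H_2(X,L)$, the sum of $(-1)^{c(A)}$ over the halves of class $\beta$ of the curves $A$ through $\x$ does not depend on the generic pair $(J,\x)$.
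\end{proposition}

\begin{proof}
Join two pairs by a generic path. The sum does not change in the situations (P1) and (P2); in the second, the halves of the two curves are homotopic.

Every holomorphic curve has positive degree. Along the path, a curve whose distinct components have degrees $m_j$ contains at most $\sum(m_j-1)+1$ constraints. Since $m$ is odd, it follows that the only other limits are reduced curves $A_1\cup A_2$ with real components, where, say, $m_1$ is even and $m_2$ is odd. Each component contains an even number of constraints, and at most $m_j$ of them. So $A_1$ contains $m_1$ and $A_2$ contains $m_2-1$. Only the case $A_{1\R},A_{2\R}\subset L$ matters, and then Lemma \ref{smoothing} applies.

The cooriented curve $A_{1\R}$ defines a class in $H^1(L;\Z)=0$. Evaluating it on $A_{2\R}$ gives $\sum_p\delta(p)=0$. By the lemma, $\tau(p)=1$ for exactly half of the points $p$, on each side of the wall. The classes of the halves of $A_p$ depend only on $\tau(p)$, and all the $A_p$ have the same number of crossings. Hence the sums on the two sides agree.
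\end{proof}

\subsection{Proof of Theorem \ref{T3} and Corollary \ref{C}}
In part (1) of the theorem, both sides vanish unless $(m,n)=(2\mu,2\nu)$. A half contains one point of each of the $\mu-1$ conjugate pairs in $\x$. Summing Proposition \ref{sphere} over these $2^{\mu-1}$ choices and over $\beta$, we get
\[
\NN^L_{2\mu,2\nu,1}=2^{\mu-3}\sum_{-K\gamma=\mu,\ C\gamma=\nu}(\gamma\cdot L)^2\,GW(\gamma).
\]
Complex conic bundles with $s\ge4$ singular fibers are deformation equivalent, and the monodromy acts transitively on the roots of $\langle K,C\rangle^\perp$ \cite[\S4.4]{FK2}. So the right-hand side depends only on $s,\mu,\nu$. For $Y_{2,s-4}$ with its real conic bundle, the left-hand side is $M_{2\mu,2\nu}$. This proves (1).

In part (2), Proposition \ref{plane} allows us to move $(J,\x)$ close to the wall, where Theorem \ref{T2} applies.

For the corollary take $C=-\frac2dK+[\Sigma]$, so that $n(D)=\frac2dm+2\,\Sigma\cdot D$. The two halves of a curve have opposite intersections with $\Sigma$. For even $m$ the claim is therefore part (1). For odd $m$ and $d=2$ both sides vanish.

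For odd $m$ and $d=1$, all real branches lie in $L=\RP$. The class $C$ and the two spheres of $\Sigma$ form a conic datum over $L$. For $V_1$ this is Lemma \ref{nodal}(a). The surface with real locus $\RP\sqcup3S^2$ is a real blowup of $V_2$. By model (a) for $V_2$, surgery along $\Sigma$ again gives a real del Pezzo surface on which $C$ is real. In both cases choose $\theta$ with $q=1$ on the generator of $H_1(L;\Z/2)$. Then $\s_L=1$ and $i^{q(A_\R)-m^2}=1$, and part (2) gives the claim. \qed

\section{Concluding remarks}\label{S6}

\subsection{Closeness to the wall is needed in general}\label{example}
We show that Theorem \ref{T2} fails away from the wall for $X=V_1$, $L=\RP$, $m=2$, $k=1$, with $\Sigma$ and $C$ as in Corollary \ref{C}.

Let $X$ be a general small smoothing of model (a). The discriminant of that model is proportional to $u(u-1)(27u+5)$, where $u=\cos^2\phi$. So four of the twelve singular anticanonical curves of $X$ are imaginary. The other eight have solitary nodes, two on each sphere. Write $X$ as
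\[
y^2=f(x,t)=x^3+a(t)x+b(t),
\]
with $t=\infty$ a general real member of the anticanonical pencil. Put the constraint on that member, at $x/t^2=N\gg0$. This point lies on $\RP$.

The rational curves of class $-2K$ through it lie over the parabolas $x=Nt^2+\cdots$ bitangent to $f=0$. There are $GW(-2K)=90$ of them \cite{GP}, and for large $N$ the implicit function theorem locates them all. Let $t_j$ be the singular members of the pencil, and let $x_j$ and $x_j'$ be the double and the simple root of $f(\cdot,t_j)$.
\begin{itemize}
\item For each of the $66$ pairs $j\ne l$, one parabola has its tangencies near $(x_j,t_j)$ and $(x_l,t_l)$.
\item For each $j$, two parabolas have their tangencies near $(x_j,t_j)$ and $(x_j',t_j)$. Their vertices $t_*$ satisfy $N(t_*-t_j)^2\to x_j-x_j'$.
\end{itemize}
At a solitary node $x_j<x_j'$, so the $24$ curves of the second kind are imaginary. There remain $30$ real curves, all with $c=0$. Two of them come from conjugate pairs $t_j,t_l$ and have $\kappa=0$.

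Each of the other $28$ has two solitary nodes, at $t=t_j',t_l'$ near $t_j,t_l$. On it $y=(t-t_j')(t-t_l')\eta$, where $\eta^2$ is a quadratic polynomial in $t$ that is negative between the nodes. Hence one half has slope $dy/dx\in i\R_{>0}$ at both nodes. It follows that $\kappa=|\kappa_j+\kappa_l|$. Here $\kappa_j=0$ if the $j$-th node is not on $\Sigma$. Otherwise $\kappa_j$ is the sign of $dx\wedge dy$ at this node with respect to the orientation of $\Sigma$.

The form $dx\wedge dy/f_t$ has no zeros and has a simple pole along $t=\infty$. The derivative $f_t$ has opposite signs at the two nodes on a sphere. So the two values $\kappa_j$ on a sphere of $\Sigma$ are opposite if the sphere misses $t=\infty$, and equal otherwise. The numbers of curves are therefore as follows.
\[
\begin{array}{l|ccc}
&\kappa=0&\kappa=1&\kappa=2\\ \hline
t=\infty\text{ misses }\Sigma&12&16&2\\
t=\infty\text{ meets one sphere of }\Sigma&11&16&3
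\end{array}
\]
The first row confirms the splitting $30=1+8+12+8+1$ directly. The second shows that the count is not invariant.

\subsection{What remains open}
We do not know whether Theorem \ref{T3}(2) holds for $K^2\le0$. There a generic path of almost complex structures may meet real curves of degree $0$, which can occur in the limit with multiplicity, and Lemma \ref{smoothing} does not cover this case. Consequently, on blowups of $V_1$ and $V_2$ with $K^2\le0$, the count is established for every generic $(J,\x)$ only when $m$ is even and $L$ is a sphere. In the other cases it is established close to the wall.

\end{document}
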